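\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\R P^1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nap}{\nabla^{\perp}}
\newcommand{\Jp}{J^{\perp}}

\begin{document}

\title{Bonnet Mates in 4-Dimensional Space Forms\\ by Inversion}
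\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Polymerakis' theorem on the moduli space of isometric immersions of a simply-connected surface into a 4-dimensional space form with the same mean curvature. This space consists of one, two or four points, or it is a circle, a pair of circles, or a torus; for a sphere it has at most two points. The compatibility equations impose a quadratic condition on a holomorphic section of a line bundle. We observe that the condition is affine in the reciprocal of the section, and that its solutions form an affine space of dimension at most one. No integrability condition has to be computed, and pseudo-umbilic points need no separate treatment. We also determine how the moduli space changes when orientation-reversing congruences are allowed.
\end{abstract}

\section{Introduction}

The problem of Bonnet \cite{B} asks for all surfaces in a 3-dimensional space form that share the metric and the mean curvature of a given one. Through the work of Bonnet, Cartan \cite{Ca}, Chern \cite{Ch}, Roussos--Hern\'andez \cite{RH} and others, it is known that in the simply-connected case their congruence classes form a point, two points, or a circle. For compact surfaces of non-constant mean curvature there are at most two classes, by a theorem of Lawson and Tribuzy \cite{LT}. Tori with two classes were constructed by Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}.

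Polymerakis and Vlachos \cite{PV} took up the problem in the complete, simply-connected 4-dimensional space form $\Q^4_c$ of curvature $c$. Let $f,\tilde f\colon M\to\Q^4_c$ be isometric immersions of an oriented surface, with mean curvature vector fields $H$ and $\tilde H$. They have \emph{the same mean curvature} if $TH=\tilde H$ for some parallel isometry $T\colon N_fM\to N_{\tilde f}M$ of their normal bundles. As in \cite[Section 5]{P}, we normalize $T$ to be orientation-preserving, by composing $\tilde f$ with a reflection if necessary, and we identify immersions that differ by an orientation-preserving isometry of $\Q^4_c$. The resulting set of classes is the \emph{moduli space} $\cM(f)$. Its elements other than the class of $f$ are the \emph{Bonnet mates} of $f$, and $f$ is \emph{proper Bonnet} if $\cM(f)$ is infinite.

Our purpose is to give a simple proof of the following structure theorem, due to Polymerakis \cite[Thm.~3]{P}.

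\begin{theorem}\label{main}
For every simply-connected oriented surface $f\colon M\to\Q^4_c$, the following hold.
\begin{enumerate}
\item If $\cM(f)$ is finite, then the number of Bonnet mates of $f$ is $0$, $1$ or $3$.
\item If $\cM(f)$ is infinite, then it is a smooth manifold. It is diffeomorphic either to $\Sp^1$ or to two disjoint copies of $\Sp^1$ (the tight case), or to $\Sp^1\times\Sp^1$ (the flexible case).
\item If $M$ is homeomorphic to $\Sp^2$, then $\cM(f)$ has at most two elements.
\end{enumerate}
\end{theorem}

The proof in \cite{P} studies the angle by which an isotropic part of the Hopf differential turns when one passes to a Bonnet mate. Away from pseudo-umbilic points, this angle solves an overdetermined nonlinear system. The integrability condition of the system shows that the angle is harmonic once there are enough mates. The angle is then extended across the singular points, and the circle is produced by the Frobenius theorem. Spheres and minimal surfaces are handled by quoting \cite{PV,Cal,DG,ET}, among others.

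We replace this analysis by one observation. If $\phi$ is an isotropic part of the Hopf differential, then the corresponding part for a Bonnet mate is $\phi-q$, where $q$ is holomorphic and $|\phi-q|=|\phi|$. For $q\not\equiv0$, this condition reads
\[
\Real(w\phi)=1,\qquad\text{where}\quad w=2/q,
\]
which is \emph{affine} in $w$. Two solutions of the homogeneous equation have a real meromorphic quotient, and so they are proportional. Hence the solutions $w$ form the empty set, a point, or a line. Adding $q=0$, we obtain one point, two points, or a circle. Apart from elementary complex analysis, the only result that we use is the fundamental theorem of submanifolds. In particular, spheres and minimal surfaces are treated directly.

Several ingredients are borrowed. The holomorphicity of the difference of Hopf differentials is classical (cf.\ \cite{LT}). Its splitting into isotropic parts comes from \cite{PV}, and the product decomposition of $\cM(f)$ was obtained in \cite{P} for non-compact, non-minimal surfaces. Our argument for spheres ends with the vanishing of holomorphic differentials, as do those of \cite{Cal,PV}. The formula that we find for the circle is known for umbilic-free Bonnet families in $\R^3$. There it is derived in isothermic coordinates from Graustein's criterion \cite{Gr}, namely that the reciprocal of the Hopf differential is harmonic (cf.\ \cite{Ca,BE,Bo}). Our contribution is to linearize the problem by inversion, which yields the trichotomy and the formula together, on the whole surface.

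Section \ref{s2} recalls the compatibility equations. Section \ref{s3} decomposes the moduli space and determines its factors. Theorem \ref{main} is proved in Section \ref{s4}, where we also show that the orientation convention cannot be dropped and give the statement that holds without it. Section \ref{s5} records two by-products on proper Bonnet surfaces.

\section{Preliminaries}\label{s2}

All data are smooth, and $M$ is a connected, oriented 2-dimensional Riemannian manifold with Gaussian curvature $K$. We regard it as a Riemann surface with canonical bundle $\cK$. In a complex coordinate $z=x+iy$ we write the metric as $\lambda^2|dz|^2$, and we set $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$, $e_1=\partial_x/\lambda$, $e_2=\partial_y/\lambda$. Discrete subsets of $M$ are understood to be closed.

Let $f\colon M\to\Q^4_c$ be a surface, that is, an isometric immersion, with second fundamental form $\alpha$. Its oriented normal bundle $N=N_fM$ carries the connection $\nap$ and the rotation $\Jp$ through $\pi/2$. The normal curvature is $K_N=\langle R^\perp(e_1,e_2)\Jp e_3,e_3\rangle$, where $e_3$ is any unit normal vector.

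We use the fundamental theorem of submanifolds in the following form (cf.\ \cite[Chapter 1]{DT}). If $M$ is simply-connected and a symmetric form $\beta\colon TM\times TM\to N$ satisfies the Gauss, Codazzi and Ricci equations for $\Q^4_c$ with respect to $\nap$, then there exist a surface $\tilde f\colon M\to\Q^4_c$ and a parallel isometry $T\colon N\to N_{\tilde f}M$ such that $\tilde f$ has second fundamental form $T\beta$. Moreover, if a parallel isometry between the normal bundles of two surfaces $f_1,f_2$ matches their second fundamental forms, then it is induced by an isometry $\tau$ of $\Q^4_c$ with $f_2=\tau\circ f_1$.

\subsection{The Compatibility Equations}

Every $\zeta\in N\otimes\C$ is the sum of its \emph{isotropic parts} $\zeta^\pm=\frac12(\zeta\pm i\Jp\zeta)$. This splits $N\otimes\C$ into two parallel, mutually conjugate line bundles $N^-$ and $N^+$, on which $\Jp$ acts as $i$ and $-i$, respectively. The $\C$-bilinear extension $\langle\cdot,\cdot\rangle$ of the metric vanishes on each of them and pairs them nondegenerately. As usual on a Riemann surface, the $(0,1)$-part of $\nap$ makes $N^\pm$ a holomorphic line bundle. The pairing is holomorphic, since $\nap$ is metric. We denote Hermitian lengths by $|\cdot|$.

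A symmetric form $\beta\colon TM\times TM\to N$ with trace $2H$ is determined by its $(2,0)$-part
\[
\Psi=\psi\,dz^2=\Psi^-+\Psi^+,\qquad \psi=\beta(\partial,\partial),
\]
and $\Psi^\pm$ can be any section of $\cK^2\otimes N^\pm$. For $\beta=\alpha$ we obtain the \emph{Hopf differential} $\Phi=\Phi^-+\Phi^+$ of $f$. The following form of the compatibility equations is standard (cf.\ \cite{PV,P}).

\begin{lemma}\label{GCR}
The form $\beta$ satisfies the Gauss, Codazzi and Ricci equations if and only if, for both signs,
\begin{equation}\label{eqs}
\frac{8}{\lambda^4}|\psi^\pm|^2=\|H\|^2-K+c\mp K_N
\qquad\text{and}\qquad
\nap_{\bar\partial}\psi^\pm=\frac{\lambda^2}{2}\nap_{\partial}H^\pm .
\end{equation}
\end{lemma}

\begin{proof}
Set $\xi=\frac12(\beta(e_1,e_1)-\beta(e_2,e_2))$ and $\eta=\beta(e_1,e_2)$. The Gauss and Ricci equations are
\[
\|\xi\|^2+\|\eta\|^2=\|H\|^2-K+c,\qquad 2\langle\Jp\xi,\eta\rangle=K_N .
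\]
Since $\psi=\frac{\lambda^2}{2}(\xi-i\eta)$, we have $\psi^\pm=\frac{\lambda^2}{2}(\xi\pm\Jp\eta)^\pm$. Thus
\[
\frac{8}{\lambda^4}|\psi^\pm|^2=\|\xi\pm\Jp\eta\|^2=\|\xi\|^2+\|\eta\|^2\mp2\langle\Jp\xi,\eta\rangle ,
\]
so these two equations together are equivalent to the first pair in \eqref{eqs}. The Codazzi equation is $(\nap_{\bar\partial}\beta)(\partial,\partial)=(\nap_{\partial}\beta)(\bar\partial,\partial)$. The $(1,1)$-part of $\beta$ is the metric times $H$, so this reads $\nap_{\bar\partial}\psi=\frac{\lambda^2}{2}\nap_\partial H$. Its isotropic parts are the second pair in \eqref{eqs}.
\end{proof}

\section{The Moduli Space and Its Factors}\label{s3}

For a smooth section $\phi$ of a holomorphic Hermitian line bundle $L$ over $M$, we define
\[
\cS(\phi)=\{\psi\in\Gamma(L):\ |\psi|=|\phi|\ \text{ and }\ \psi-\phi\ \text{is holomorphic}\}.
\]
For a surface $f$ we set $\cS^\pm=\cS(\Phi^\pm)$.

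\subsection{The Product Decomposition}

Let $G$ be the group of orientation-preserving parallel isometries of $N$ that fix $H$. Such an isometry is a rotation through a constant angle $\theta$, and it acts on $N^\pm$ as $e^{\mp i\theta}$. Hence $G$ is trivial if $H\not\equiv0$, and it consists of all these rotations if $H\equiv0$.

\begin{proposition}\label{product}
If $M$ is simply-connected, then $\cM(f)=(\cS^-\times\cS^+)/G$.
\end{proposition}

\begin{proof}
Let $\cB$ be the set of symmetric forms $\beta$ with trace $2H$ that satisfy the Gauss, Codazzi and Ricci equations. The right-hand sides in \eqref{eqs} do not depend on $\beta$, and $\alpha\in\cB$. Therefore $\beta\mapsto(\Psi^-,\Psi^+)$ identifies $\cB$ with $\cS^-\times\cS^+$.

A pair $(\tilde f,T)$ as in the definition of $\cM(f)$ gives the element $T^{-1}\tilde\alpha$ of $\cB$, where $\tilde\alpha$ is the second fundamental form of $\tilde f$. By the fundamental theorem, every element of $\cB$ arises in this way. Suppose that $(f_1,T_1)$ and $(f_2,T_2)$ give $\beta_1$ and $\beta_2$. If $f_2=\tau\circ f_1$ for an orientation-preserving isometry $\tau$, then $R=T_2^{-1}\tau_*T_1$ lies in $G$ and $\beta_2=R\beta_1$. Conversely, if $\beta_2=R\beta_1$ with $R\in G$, then $T_2RT_1^{-1}$ matches the second fundamental forms of $f_1$ and $f_2$. It is therefore induced by a congruence, which preserves the orientation because $T_2RT_1^{-1}$ does.
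\end{proof}

Through this identification, $\cM(f)$ carries the quotient of the $C^\infty$-topology on second fundamental forms.

\subsection{The Inversion Lemma}

The next lemma is the core of the proof. It holds on any connected Riemann surface, and it requires nothing of the zeros of $\phi$. We write $\RP=\R\cup\{\infty\}$.

\begin{lemma}\label{inversion}
If $\cS(\phi)$ has more than two elements, then there exists a holomorphic function $g$ on $M$ with $\Imag g>0$, such that $(\Imag g)\phi$ is a nonzero holomorphic section and
\begin{equation}\label{circle}
\cS(\phi)=\{\phi_t:t\in\RP\},\qquad\text{where}\quad \phi_t=\frac{t+\bar g}{t+g}\,\phi,\quad \phi_\infty=\phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cA$ be the set of meromorphic sections $w$ of the dual bundle $L^*$ such that
\[
\Real(w\phi)=1\quad\text{away from the poles of }w.
\]
By continuity it suffices to check this outside a discrete set, so $\cA$ is a real affine space. If $q\not\equiv0$ is a holomorphic section of $L$ and $w=2/q$, then away from the zeros of $q$ we have
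\[
|\phi-q|=|\phi|\iff|w\phi-2|=|w\phi|\iff\Real(w\phi)=1 .
\]
Moreover, an element $w$ of $\cA$ has no zeros, so $2/w$ is holomorphic. Hence $w\mapsto\phi-2/w$ is a bijection from $\cA$ onto $\cS(\phi)\smallsetminus\{\phi\}$.

By hypothesis, $\cA$ has two distinct elements $w$ and $w+v$. Let $D$ be the discrete set formed by the poles of $w$ and by the zeros and poles of $v$. On $M\smallsetminus D$, the section $\phi$ does not vanish, and $v\phi=ib$ for a real, nowhere-vanishing function $b$. For any $w'\in\cA$, the meromorphic function $(w'-w)/v=(w'-w)\phi/(ib)$ is real outside a discrete set. By the open mapping theorem it is a real constant. Thus
\[
\cA=\{w+tv:t\in\R\}.
\]

Consider the meromorphic function $g=w/v$. On $M\smallsetminus D$ we have $1=\Real(ibg)=-b\Imag g$, that is,
\begin{equation}\label{key}
(g-\bar g)\phi=2/v .
\end{equation}
In particular, $g$ takes no value in $\RP$ outside the countable set $D$. It follows that it takes no such value at all. This is clear if $g$ is constant; otherwise $g$ is an open map, and $g(M)\cap\RP$ is a countable open subset of $\RP$, hence empty. So $g$ is holomorphic, and after replacing $v$ by $-v$ if necessary, $\Imag g>0$ on $M$. By \eqref{key}, the smooth section $(\Imag g)\phi$ is nonzero and holomorphic outside $D$, hence holomorphic everywhere. Finally, \eqref{key} gives
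\[
\phi-\frac{2}{w+tv}=\phi-\frac{g-\bar g}{t+g}\,\phi=\phi_t ,\qquad t\in\R,
\]
which proves \eqref{circle}.
\end{proof}

\begin{corollary}\label{factor}
The set $\cS(\phi)$ is a point, two points, or a smoothly embedded circle in $\Gamma(L)$. Moreover:
\begin{enumerate}
\item If $M$ is compact and $\cS(\phi)$ is a circle, then $\phi$ is holomorphic and nonzero.
\item If $\phi$ is holomorphic, then $\cS(\phi)=\{e^{is}\phi:s\in\R\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\Imag g>0$, the map $(t,p)\mapsto\phi_t(p)$ in \eqref{circle} is smooth on $\RP\times M$. At a point where $\phi(p)\neq0$, the map $t\mapsto\phi_t(p)/\phi(p)$ is a M\"obius transformation taking $\RP$ diffeomorphically onto the unit circle. So $t\mapsto\phi_t$ is a smooth embedding. In (i), the function $g$ is constant. In (ii), if $\phi\not\equiv0$ and $\psi\in\cS(\phi)$, then $\psi/\phi$ is a meromorphic function of modulus one, hence a constant.
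\end{proof}

\section{Simply-Connected Surfaces}\label{s4}

\subsection{Proof of the Structure Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $H\not\equiv0$. Then $\cM(f)=\cS^-\times\cS^+$ by Proposition \ref{product}, and by Corollary \ref{factor} each factor is a point, two points, or a circle. If neither factor is a circle, then $\cM(f)$ has $1$, $2$ or $4$ elements. If exactly one is, then $\cM(f)$ consists of one or two circles. If both are, then it is a torus.

Assume now that $H\equiv0$. By \eqref{eqs}, both $\Phi^-$ and $\Phi^+$ are holomorphic. Corollary \ref{factor}(ii) shows that $\cS^-\times\cS^+$ consists of the pairs $(e^{ir}\Phi^-,e^{is}\Phi^+)$, and $G$ acts by $(r,s)\mapsto(r+\theta,s-\theta)$. If $\Phi^-\equiv0$ or $\Phi^+\equiv0$, the action is transitive and $\cM(f)$ is a point. Otherwise $\cM(f)$ is a circle, parametrized by $e^{i(r+s)}$. This proves (i) and (ii).

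For (iii), let $M$ be a sphere. Then $\cK^m$ has negative degree for $m>0$, and so it has no nonzero holomorphic section. Pairing $N^-$ with $N^+$, and recalling that nonzero holomorphic sections have isolated zeros, we obtain:
\begin{quote}
$(*)$\quad If $j+k>0$, then $\cK^j\otimes N^-$ and $\cK^k\otimes N^+$ do not both have a nonzero holomorphic section.
\end{quote}
If $H\equiv0$, then $(*)$ forces $\Phi^-\equiv0$ or $\Phi^+\equiv0$, and $\cM(f)$ is a point. Let $H\not\equiv0$. Two elements of $\cS^\pm$ differ by a holomorphic section of $\cK^2\otimes N^\pm$, so by $(*)$ one of the two factors is a point. It remains to see that neither factor is a circle. If $\cS^\pm$ were a circle, then $\Phi^\pm$ would be holomorphic and nonzero, by Corollary \ref{factor}(i). Then \eqref{eqs} would give $\nap_\partial H^\pm=0$. Hence $H^\mp=\overline{H^\pm}$ would be a nonzero holomorphic section of $N^\mp$, contradicting $(*)$.
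\end{proof}

\subsection{Orientation-Reversing Congruences}

Let $\widehat\cM(f)$ be the set of all surfaces with the same mean curvature as $f$, modulo the full isometry group of $\Q^4_c$. We call $f$ \emph{exceptional} if $H\not\equiv0$ and $H$ is everywhere proportional to a parallel unit normal vector field. Non-minimal surfaces in a totally geodesic hypersurface are examples.

\begin{proposition}\label{full}
Let $f\colon M\to\Q^4_c$ be a simply-connected oriented surface. If $f$ is not exceptional, then $\widehat\cM(f)=\cM(f)$. If $f$ is exceptional, then $\widehat\cM(f)$ is the set of unordered pairs of elements of $\cS^+$, repetition allowed. It is then a point, three points, or a closed M\"obius band, and it is a point if $M$ is a sphere.
\end{proposition}

\begin{proof}
The proof of Proposition \ref{product} gives $\widehat\cM(f)=(\cS^-\times\cS^+)/\widehat G$, where $\widehat G$ is the group of all parallel isometries of $N$ that fix $H$. If $H\equiv0$, then the $\widehat G$-invariant differential $\langle\Psi,\Psi\rangle=2\langle\Psi^-,\Psi^+\rangle$ separates the $G$-orbits described in the proof of Theorem \ref{main}. So the two groups have the same orbits.

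Let $H\not\equiv0$. An element of $\widehat G\smallsetminus G$ is the reflection $R$ in a parallel line subbundle that contains $H$. Since $M$ is simply-connected, such a subbundle exists precisely when $f$ is exceptional. In that case $\widehat G=\{1,R\}$, and $R$ interchanges $N^-$ and $N^+$. It acts on $\cS^-\times\cS^+$ by $(\Psi^-,\Psi^+)\mapsto(R\Psi^+,R\Psi^-)$. Thus it identifies $\cS^-$ with $\cS^+$, and under this identification it swaps the factors. By Corollary \ref{factor}, the quotient is a point, three points, or the symmetric square of a circle, which is a M\"obius band. On a sphere one factor is a point, and hence so is the other.
\end{proof}

\begin{example}
Let $f$ be the universal covering of a circular cylinder in $\R^3\subset\R^4$. It is exceptional, and both $\Phi^\pm$ are holomorphic and nonzero. Hence $\cM(f)$ is a torus, whereas $\widehat\cM(f)$ is a M\"obius band. So Theorem \ref{main} requires the orientation convention of \cite[Section 5]{P}.
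\end{example}

\section{Proper Bonnet Surfaces}\label{s5}

We close with two further consequences of Lemma \ref{inversion}. The first is the analogue of Graustein's criterion, valid also at pseudo-umbilic points.

\begin{proposition}
A non-minimal, simply-connected oriented surface $f\colon M\to\Q^4_c$ is proper Bonnet if and only if, for at least one sign, there exists a positive harmonic function $u^\pm$ such that $u^\pm\Phi^\pm$ is holomorphic and nonzero. It is flexible if and only if this holds for both signs.
\end{proposition}

\begin{proof}
Recall that $\cM(f)=\cS^-\times\cS^+$. If $\cS^\pm$ is a circle, take $u^\pm=\Imag g$ in Lemma \ref{inversion}. Conversely, given $u^\pm$, write $u^\pm=\Imag g$ with $g$ holomorphic, and define $\phi_t$ by \eqref{circle} for $\phi=\Phi^\pm$. Then $|\phi_t|=|\phi|$, and $\phi-\phi_t=2iu^\pm\phi/(t+g)$ is holomorphic. So $\cS^\pm$ is infinite.
\end{proof}

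In particular, away from its isolated zeros, such a $\Phi^\pm$ is a positive multiple of a nowhere-vanishing holomorphic section. This is the property called isotropic isothermicity in \cite{P}.

The second consequence concerns compact surfaces, and extends a theorem of Umehara \cite{U}. It is proved in \cite[Section 7]{P} by means of an index theorem.

\begin{proposition}
Let $f\colon M\to\Q^4_c$ be a compact oriented surface, and fix a sign. If every point has a connected neighbourhood $U$ for which $\cS(\Phi^\pm|_U)$ is infinite, then $\Phi^\pm$ is holomorphic.
\end{proposition}

\begin{proof}
By Lemma \ref{inversion}, each such $U$ carries a positive harmonic function $u$ with $u\Phi^\pm$ holomorphic and nonzero. On an overlap, the quotient of two such functions is real and meromorphic, hence locally constant. So $X=\operatorname{grad}\log u$ is a global vector field, and harmonicity gives $\operatorname{div}X=-\|X\|^2$. Integrating over $M$ yields $X\equiv0$. Thus every $u$ is constant, and $\Phi^\pm$ is holomorphic.
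\end{proof}

\end{document}
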